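\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Minimizing Submodular Functions from Comparisons:\\
Few Queries without Learning the Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a general, not necessarily symmetric, submodular
function through a \emph{comparison oracle}, which reports only the sign of
$f(S)-f(T)$. For integer-valued functions on $n$ elements whose marginals are at
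most $B$ in absolute value, we give a zero-error algorithm that finds an exact
minimizer with $n^{O(1)}2^{O(\log^3 B)}$ expected comparisons. This is polynomial
in $n$ for all $B\le 2^{(\log n)^{1/3}}$, and quasi-polynomial when $B$ is
polynomial in $n$.

Comparisons do not determine the subgradients of the Lov\'asz extension, even up
to scaling. Our main tool is a random chain of sets that rules out many candidate
minimizers even when each candidate comes with its own guess of the unknown
values. Our bound concerns comparisons and not running time. We do not settle
whether polynomially many comparisons suffice for every submodular function.
\end{abstract}

\section{Introduction}

\subsection{An oracle with no numbers}

It is often easier to say which of two options is better than to say by how
much. A planner may be able to rank two configurations of a system without being
able to price either one. How much of optimization survives when such rankings
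are all that we have?

Submodular minimization is a natural test case. With access to function values it
is solvable in polynomial time \cite{GLS,Schrijver,IFF}. The classical algorithms
compute marginal values along chains of sets, and then add and rescale the
resulting vectors. A comparison oracle gives the sign of each marginal, but it
does not give the sizes. These cannot in general be recovered. For instance,
$f(S)=\psi(\max S)$, with $\max\emptyset=0$, is submodular for every strictly
increasing $\psi$, and all of these functions answer every comparison in the same
way.

Cohen-Addad et al.\ \cite{CAetal} recently began a systematic study of
combinatorial optimization from comparisons. They treat linear objectives and
point to submodular ones as a further setting for the question. Fox and Woodruff
\cite{FW} solved the symmetric case. We consider general submodular functions,
measured by the size $B$ of their largest marginal.

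\begin{theorem*}[informal]
An integer-valued submodular function on $n$ elements with marginals in $[-B,B]$
can be minimized exactly with $n^{O(1)}2^{O(\log^3 B)}$ expected comparisons.
\end{theorem*}

The exponent of $n$ is an absolute constant. The number of comparisons is
therefore polynomial even when $B$ exceeds every power of $\log n$. The theorem
covers, for example, the dual of polymatroid intersection,
$f(S)=r_1(S)+r_2(V\setminus S)$, for arbitrary integer polymatroids whose
singletons have rank at most $B$.

\subsection{From ranks to rulers}

After sorting the sets that it has seen, an algorithm knows the \emph{rank} of
each of them. What it lacks is the \emph{scale}: the increasing function that
turns ranks into values. There may be exponentially many possible scales, so we
cannot try them one at a time. An adversary may also choose the scale and the
hidden minimizer together, so that an error in our guess of the first conceals
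the second.

We show that the algorithm need not find the scale. It is enough to place the
scale in a \emph{frame}, a neighborhood of a special shape in which every function
is nonnegative. A single distribution over chains then makes progress against all
the scales in the frame at once. Submodularity helps again in counting frames. A
greedy chain has decreasing increments, so it is a ruler whose marks are at
unknown positions but cannot be spaced too irregularly.

\begin{theorem*}[informal]
Given two greedy rulers, all scales that are consistent with them fit into
$n^{O(1)}2^{O(\log^3B)}$ frames.
\end{theorem*}

\subsection{Our algorithm and its ingredients}

\paragraph{Refuting hypotheses with one chain (Section \ref{sec:chain}).}
A hypothesis consists of a scale and a set that is claimed to beat everything seen
so far. Each chain gives a linear test that a true hypothesis must pass. We
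reweight the surviving hypotheses by a random exponential function of their
scales, and sort the elements by how often they occur in the reweighted sets. The
correlation between scale and set then appears as a derivative of a Lov\'asz
extension. Integration by parts replaces this derivative by a value, and the
frame condition makes the total nonnegative.

\paragraph{Covering the scales (Section \ref{sec:frames}).}
Far along a ruler, each doubling of the number of steps costs a constant number of
bits of description. The first $O(\log B)$ steps are less regular, but they span
only $O(B\log B)$ values. We cover them with a coarse quantization and a binary
tree of increments. This is where the factor $2^{O(\log^3B)}$ is paid.

\paragraph{The algorithm (Section \ref{sec:algorithm}).}
The algorithm repeatedly picks the most popular frame and tests a random chain. It
starts over whenever it sees a new function value, which happens at most $nB$
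times. When no hypothesis survives, the best set seen is a minimizer.

\subsection{Relation to earlier work}

\paragraph{Value oracles.}
Gr\"otschel, Lov\'asz and Schrijver \cite{GLS} gave the first polynomial-time
algorithm. Cunningham \cite{Cunningham} gave a combinatorial pseudo-polynomial
algorithm, and Schrijver \cite{Schrijver} and Iwata, Fleischer and Fujishige
\cite{IFF} gave combinatorial strongly polynomial ones. From this theory we use
only Edmonds' greedy inequality \cite{Edmonds} and the Lov\'asz extension
\cite{Lovasz}.

\paragraph{Comparison oracles.}
Building on Kane, Lovett, Moran and Zhang \cite{KLMZ}, Cohen-Addad et al.\
\cite{CAetal} minimize a linear function over any family of subsets of an
$n$-element set with $\widetilde O(n^2)$ comparisons. This gives a polynomial
bound for any class of functions that lies in a known linear space of polynomial
dimension, such as graph cuts. Submodular functions span a space of dimension
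$2^n$. The same authors observe that comparisons reveal the signs of the
gradient of the Lov\'asz extension, and that these signs are insufficient.

The closest result to ours is that of Fox and Woodruff \cite{FW}, who find a
nontrivial minimizer of a \emph{symmetric} submodular function with $O(n^3)$
comparisons; see also the minimum capacity orderings of Iwata and Konno \cite{IK}.
Their algorithm is deterministic, runs in polynomial time and needs no bound on
the values. Ours has none of these features, but it does not need symmetry. We
know of no published subexponential bound on comparisons for the class that we
consider.

\paragraph{Sources of the techniques.}
Shrinking a finite set of hypotheses is the halving method of online learning
\cite{Littlestone}. Our integration by parts is the Laplace version of Stein's
identity \cite{Stein}. Identities of this kind control correlations in the
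fingerprinting lemmas of differential privacy \cite{BSU}, and random exponential
reweighting is the basis of Eldan's stochastic localization \cite{Eldan}.
Lemma~\ref{lem:tree} is the binary tree decomposition used for private counting
\cite{DNPR,CSS}.

\subsection{Conclusion and what remains open}

Polynomially many comparisons suffice for exact submodular minimization whenever
the function is integer-valued and its marginals are at most
$2^{(\log n)^{1/3}}$ in absolute value. This falls short of a full answer in two
ways. First, our dependence on $B$ is quasi-polynomial, and we prove nothing for
unrestricted real values. Second, the algorithm stores its hypotheses explicitly,
so it uses exponential time between comparisons. The exponent of $n$ is large,
and we have not tried to reduce it.

\section{Preliminaries}

\subsection{Notation}

The ground set is $V=\{1,\dots,n\}$ with $n\ge2$, and $\one_R$ is the indicator
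vector of $R\subseteq V$. Logarithms are to base $2$. For a positive integer $b$,
we write $b^-$ for the integer obtained by clearing the lowest nonzero binary digit
of $b$. The \emph{descent} of $b$ is the set of positive terms of the sequence
$b,b^-,(b^-)^-,\dots$, and the descent of $0$ is empty. As $b$ ranges over the
descent of $t$, the intervals $(b^-,b]$ partition $(0,t]$, and their lengths are
distinct powers of two. Distinct intervals $(b^-,b]$ of equal length are disjoint.

\subsection{Submodular functions and the oracle}

A function $f:2^V\to\R$ is \emph{submodular} if
$f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T$. Equivalently, the marginal
$f(S+e)-f(S)$ is nonincreasing in $S\subseteq V-e$. Throughout, $f$ is submodular
and integer-valued, and we are given an integer $B\ge2$ such that
\[
|f(S+e)-f(S)|\le B\qquad\text{for all } S\subseteq V,\ e\notin S.
\]
Any two values of $f$ thus differ by at most $nB$.

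\begin{definition}[Comparison oracle]
On input $S,T\subseteq V$, the comparison oracle reports whether $f(S)$ is less
than, equal to, or greater than $f(T)$.
\end{definition}

The algorithm keeps the sets that it has seen in sorted order. To \emph{inspect} a
set is to insert it into this order by binary search over the distinct values,
which takes $O(\log(nB))$ comparisons. An inspection also reveals whether the value
of the set is new.

Let $f_0<f_1<\dots<f_L$ be the distinct values of the inspected sets. A set of
value $f_t$ has \emph{rank} $t$. A \emph{scale} is a function
$\varphi:\{0,\dots,L\}\to\Z$ with
\[
0=\varphi(0)<\varphi(1)<\dots<\varphi(L)\le nB.
\]
There are at most $2^{nB}$ scales. The \emph{true scale} is
$\varphi^*(t)=f_t-f_0$.

\subsection{Chains and the Lov\'asz extension}

An ordering $\pi=(e_1,\dots,e_n)$ of $V$ determines the \emph{chain} of sets
$S_k=\{e_1,\dots,e_k\}$, $0\le k\le n$. For any $G:2^V\to\R$ and any
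$(w,z)\in\R\times\R^n$, put
\[
\ell^\pi_G(w,z)=w\,G(\emptyset)+\sum_{k=1}^n z_{e_k}\bigl(G(S_k)-G(S_{k-1})\bigr).
\]
This expression is linear in $G$ and linear in $(w,z)$. We say that $\pi$
\emph{sorts} $z$ if $z_{e_1}\ge\dots\ge z_{e_n}$. The next three lemmas are
standard, and their proofs are in the appendix.

\begin{lemma}[Edmonds \cite{Edmonds}]\label{lem:edmonds}
If $G$ is submodular, then $\ell_G^\pi(1,\one_R)\le G(R)$ for every $\pi$ and every
$R\subseteq V$.
\end{lemma}

\begin{lemma}[Lov\'asz extension \cite{Lovasz}]\label{lem:lovasz}
Let $G:2^V\to\R$ be arbitrary. The value $\widehat G(w,z):=\ell_G^\pi(w,z)$ is the
same for all $\pi$ that sort $z$. The function $\widehat G$ is Lipschitz and
depends linearly on $G$. If $G\ge0$ and $0\le z_e\le w$ for all $e$, then
$\widehat G(w,z)\ge0$.
\end{lemma}

\begin{lemma}\label{lem:derivative}
Let $G:2^V\to\R$ be arbitrary, and let $p(s)=(w(s),z(s))$ be continuously
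differentiable in $s\in\R$. For almost every $s$, every $\pi$ that sorts $z(s)$
satisfies $\frac{d}{ds}\widehat G(p(s))=\ell_G^\pi(p'(s))$.
\end{lemma}

\section{Refuting Many Hypotheses with $n+1$ Inspections}\label{sec:chain}

In this section and the next, the ranks $0,\dots,L$ are fixed.

\paragraph{Hypotheses.}
A \emph{hypothesis} is a pair $(\varphi,R)$ of a scale and a set. It is
\emph{true} if $\varphi=\varphi^*$ and $f(R)<f_0$. Suppose that we inspect the
chain of $\pi$ and find no new value. Write $h(S)$ for the rank of $S$. Then we can
compute $\ell^\pi_{\varphi\circ h}(1,\one_R)$, which involves only the sets of the
chain. We say that $\pi$ \emph{refutes} $(\varphi,R)$ if
\[
\ell^\pi_{\varphi\circ h}(1,\one_R)\ge0.
\]

\begin{lemma}\label{lem:sound}
A true hypothesis is never refuted.
\end{lemma}

\begin{proof}
On the chain, $\varphi^*\circ h$ agrees with the submodular function $f-f_0$. By
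Lemma~\ref{lem:edmonds}, $\ell^\pi_{\varphi^*\circ h}(1,\one_R)\le f(R)-f_0<0$.
\end{proof}

\paragraph{A special case: one scale.}
Suppose that all surviving hypotheses have the same scale. Let $z$ be the average
of their vectors $\one_R$, and let $\pi$ sort $z$. The average of
$\ell^\pi_{\varphi\circ h}(1,\one_R)$ is then $\widehat{\varphi\circ h}(1,z)\ge0$.
The averaged numbers are integers of polynomial size, so an inverse-polynomial
fraction of them are nonnegative.

\paragraph{An obstacle.}
With several scales, every ordering may have a negative average. Let $n=2$, give
$\emptyset$ and $V$ rank $0$, and give $\{i\}$ rank $i$. Consider the hypotheses
\[
\bigl((0,1,4),\{1\}\bigr)\qquad\text{and}\qquad\bigl((0,2,3),\{2\}\bigr).
\]
The ordering $(1,2)$ gives them the values $1$ and $-2$. The ordering $(2,1)$
gives them $-4$ and $3$. We get around this by choosing weights for the hypotheses
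at random, together with the ordering.

\begin{definition}[Frame]\label{def:frame}
A \emph{frame} on a set $U$ of ranks is a list of functions
$c,a_1,\dots,a_d:U\to\R$ such that
\begin{equation}\label{eq:frame}
\sum_{b=1}^d|a_b(t)|\le c(t)\qquad\text{for every }t\in U.
\end{equation}
It \emph{fits} a scale $\varphi$ with \emph{energy} at most $I$ if there is
$u\in\R^d$ with
\[
\varphi=c+\sum_{b}u_ba_b\ \text{ on }U,\qquad
\max_b|u_b|\le\tfrac14,\qquad \sum_b u_b^2\le I.
\]
\end{definition}

\paragraph{The random chain.}
Fix a frame on $\{0,\dots,L\}$. Let $H$ be a nonempty set of hypotheses whose
scales it fits with energy at most $I$, and fix a coefficient vector $u(\varphi)$
for each of these scales. We write $\E_H$ for the average over $(\varphi,R)\in H$.

Draw $y\in\R^d$ with independent coordinates of density $\frac12e^{-|s|}$. Define
\[
k_\varphi(y)=\prod_{b=1}^d\bigl(1-u_b(\varphi)^2\bigr)e^{u_b(\varphi)y_b},
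\qquad
p(y)=(w(y),z(y))=\E_H\bigl[k_\varphi(y)\,(1,\one_R)\bigr].
\]
Let $\pi(y)$ sort $z(y)$, with ties broken by index. No comparisons are needed to
sample $\pi(y)$.

Since $\E e^{\lambda y_b}=1/(1-\lambda^2)$ for $|\lambda|<1$, we have
\begin{equation}\label{eq:moments}
\E_y k_\varphi=1,\qquad
\E_y k_\varphi^2=\prod_b\frac{(1-u_b^2)^2}{1-4u_b^2}\le e^{4I}.
\end{equation}
The inequality uses $(1-x)^2\le e^{-2x}$ and $1/(1-4x)\le e^{16x/3}$ for
$0\le x\le1/16$.

\begin{theorem}\label{thm:identity}
For every function $h:2^V\to\{0,\dots,L\}$,
\[
\E_y\E_H\Bigl[k_\varphi(y)\,\ell^{\pi(y)}_{\varphi\circ h}(1,\one_R)\Bigr]\ge0.
\]
\end{theorem}

\begin{proof}
Put $C=c\circ h$ and $A_b=a_b\circ h$, so that
$\varphi\circ h=C+\sum_bu_b(\varphi)A_b$. Let $\partial_b$ denote the derivative in
$y_b$. Since $\partial_bk_\varphi=u_b(\varphi)k_\varphi$, we have
\[
\partial_bp(y)=\E_H\bigl[u_b(\varphi)k_\varphi(y)\,(1,\one_R)\bigr].
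\]
Bilinearity of $\ell$ now gives
\[
\E_H\Bigl[k_\varphi(y)\,\ell^{\pi(y)}_{\varphi\circ h}(1,\one_R)\Bigr]
=\ell^{\pi(y)}_C(p(y))+\sum_b\ell^{\pi(y)}_{A_b}(\partial_bp(y)).
\]
The first term is $\widehat C(p(y))$. Apply Lemma~\ref{lem:derivative} on each line
parallel to the $b$-th axis. It shows that the $b$-th summand equals
$\partial_b\bigl[\widehat{A_b}(p(y))\bigr]$ for almost every $y$.

If $g:\R\to\R$ is locally Lipschitz and both $g$ and $g'$ are $O(e^{|s|/4})$, then
integration by parts gives
\[
\int g'(s)\,\tfrac12e^{-|s|}\,ds=\int g(s)\sgn(s)\,\tfrac12e^{-|s|}\,ds.
\]
The function $\widehat{A_b}$ is Lipschitz, and $p$ and $\partial_bp$ are
$O(e^{\|y\|_1/4})$. We may therefore use this formula in the variable $y_b$ and
then integrate over the other variables. The expectation in the theorem becomes
\[
\E_y\Bigl[\widehat C(p(y))+\sum_b\sgn(y_b)\widehat{A_b}(p(y))\Bigr]
=\E_y\bigl[\widehat{G_y}(p(y))\bigr],
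\qquad
G_y=\Bigl(c+\sum_b\sgn(y_b)a_b\Bigr)\circ h.
\]
By \eqref{eq:frame}, $G_y\ge0$ for every $y$. Also $0\le z_e(y)\le w(y)$, because
the weights $k_\varphi$ are positive. The integrand is thus nonnegative by
Lemma~\ref{lem:lovasz}.
\end{proof}

The theorem does not ask that $\varphi\circ h$ be submodular. This matters, because
the scales in $H$ have been checked on only a few sets. It remains to remove the
weights.

\begin{corollary}\label{cor:fraction}
Let $M=(n+1)nB$, and let $h:2^V\to\{0,\dots,L\}$ be arbitrary. If $(\varphi,R)$ is
uniform in $H$ and independent of $y$, then
\[
\Pr\Bigl[\ell^{\pi(y)}_{\varphi\circ h}(1,\one_R)\ge0\Bigr]
\ge\frac{e^{-4I}}{(M+1)^2}.
\]
\end{corollary}

\begin{proof}
The random variable $X=\ell^{\pi(y)}_{\varphi\circ h}(1,\one_R)$ is an integer. It
is a sum of at most $n+1$ terms, each at most $nB$, so $X\le M$. Let
$q=\E[k_\varphi(y)\one_{X\ge0}]$. Theorem~\ref{thm:identity} and
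$\E k_\varphi=1$ give
\[
0\le\E[k_\varphi(y)X]\le Mq-(1-q).
\]
Hence $q\ge1/(M+1)$. By Cauchy--Schwarz and \eqref{eq:moments},
$q^2\le e^{4I}\Pr[X\ge0]$.
\end{proof}

\section{Covering the Scales with $n^{O(1)}2^{O(\log^3B)}$ Frames}
\label{sec:frames}

To use Corollary~\ref{cor:fraction}, we need many surviving hypotheses to share a
frame of low energy. We first constrain the scale using two greedy chains. We then
cover all the scales that meet these constraints.

\subsection{Two greedy rulers}

Choose inspected sets $S_{\min}$ and $S_{\max}$ of ranks $0$ and $L$, and inspect
$S_{\mathrm{mid}}=S_{\min}\cap S_{\max}$.

The first greedy chain starts at $S_{\min}$ and may delete elements of
$S_{\min}\setminus S_{\mathrm{mid}}$. The second starts at $S_{\mathrm{mid}}$ and
may add elements of $S_{\max}\setminus S_{\mathrm{mid}}$. At each step we inspect
every set that is one permitted move away. We move to one of largest value if that
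value exceeds the current one, and otherwise we stop. This takes $O(n^2)$
inspections.

Suppose that none of these inspections finds a new value. Each chain then gives a
sequence of ranks $t_0<t_1<\dots<t_m$ with $0\le m\le n$. We call this sequence a
\emph{ruler}, and we call the interval $[t_0,t_m]$ its \emph{span}.

\begin{definition}
A scale $\varphi$ is \emph{admissible} if, on each of the two rulers, the
increments $\delta_j=\varphi(t_j)-\varphi(t_{j-1})$ satisfy
$B\ge\delta_1\ge\delta_2\ge\dots\ge\delta_m$.
\end{definition}

\begin{lemma}\label{lem:rulers}
The true scale is admissible, and the two spans together cover $\{0,\dots,L\}$.
\end{lemma}

\begin{proof}
Consider the second chain. The element added at step $j+1$ was available at step
$j$, and by submodularity its marginal was at least as large then. The greedy
choice gives $\delta_{j+1}\le\delta_j$, and $\delta_1\le B$ by assumption. When the
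chain stops, every remaining permitted element has a nonpositive marginal. By
submodularity, the final value is at least $f(S_{\max})$.

Apply the same argument to the submodular function $S\mapsto f(V\setminus S)$. It
shows that the first chain has nonincreasing increments of size at most $B$, and
that it ends at value at least $f(S_{\mathrm{mid}})$. So the first span runs from
$0$ to at least the rank of $S_{\mathrm{mid}}$, and the second runs from that rank
to $L$.
\end{proof}

Let $D$ be the least positive integer with $2^D\ge1024\,DB$, and let $K$ be the
power of two with $256D\le K<512D$. Then
\[
D=O(\log B)\qquad\text{and}\qquad KB+1<2^D.
\]
If $m\ge K$, the \emph{head} of a ruler is $[t_0,t_K)$ and its \emph{tail} is
$[t_K,t_m]$. If $m<K$, the head is the whole span and the tail is empty.

We will use two simple operations on frames. A frame can be restricted to a subset
of its ranks. Frames on disjoint sets of ranks can be joined, by extending each
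$a_b$ by zero. Both operations preserve fitting, and energies add under joining.

\subsection{The head of a ruler}

\begin{lemma}\label{lem:tree}
Let $U$ be an interval of fewer than $2^D$ ranks, and let $\tau>0$. There are
functions $a_b$ on $U$, depending only on $U$ and $\tau$, with
$\sum_b|a_b(t)|\le\tau$ for all $t\in U$ and with the following property. Every
nondecreasing $\eta:U\to[0,\mu]$ can be written as $\sum_bu_ba_b$ with
\[
0\le u_b\le\frac{\mu D}{\tau},\qquad \sum_bu_b^2\le\frac{\mu^2D^3}{\tau^2}.
\]
\end{lemma}

\begin{proof}
Renumber $U$ as $1,\dots,N$ and put $\eta(0)=0$. For $1\le b\le N$, let
$a_b(t)=\tau/D$ if $b$ is in the descent of $t$, and let $a_b(t)=0$ otherwise. A
descent has at most $D$ members, so $\sum_b|a_b(t)|\le\tau$.

Set $u_b=(D/\tau)(\eta(b)-\eta(b^-))$, which lies in $[0,\mu D/\tau]$. The sum
$\sum_bu_ba_b(t)$ telescopes to $\eta(t)$. The intervals $(b^-,b]$ have at most $D$
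different lengths. Those of a given length are disjoint, so their coefficients sum
to at most $\mu D/\tau$. Their squares therefore sum to at most $(\mu D/\tau)^2$.
\end{proof}

\begin{lemma}\label{lem:head}
For each ruler, there is a list of $O(\log(nB))\cdot2^{O(D^3)}$ frames on its head
such that every admissible scale is fitted by one of them with energy $O(D^3)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be admissible. On the head, its values lie in an interval of length
$KB$. In particular, the head has at most $KB+1<2^D$ ranks. If rank $0$ is among
them, set $c(0)=0$ and let all $a_b$ vanish there.

The other values are at least $1$, so they lie in \emph{octaves} $[2^i,2^{i+1})$
with $i\ge0$. An interval that meets $r\ge3$ octaves contains a whole octave of
length at least $2^{r-2}$. The values therefore lie in at most
$\log(KB)+2\le D+1$ consecutive octaves.

Cut each of these octaves into $4D$ cells of equal length. Consider a cell
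$[x,x+2^i/(4D))$ of the octave $[2^i,2^{i+1})$. The ranks of the head whose values
lie in this cell form an interval. On this interval set $c=x$, and apply
Lemma~\ref{lem:tree} with
\[
\eta=\varphi-x,\qquad\tau=2^i,\qquad\mu=\frac{2^i}{4D}.
\]
Condition \eqref{eq:frame} holds because $\tau\le x$. The coefficients are at most
$1/4$, and the energy is at most $D/16$. Joining the frames of the at most
$4D(D+1)$ cells gives total energy $O(D^3)$.

The resulting frame is determined by the lowest octave and by the number of ranks
in each cell. There are $O(\log(nB))$ choices for the former and at most
$2^{4D^2(D+1)}$ for the latter.
\end{proof}

\subsection{The tail of a ruler}

The tail may span about $\log n$ octaves, so we cannot afford to spend $D^2$ bits
on each. Here the decreasing increments do the work.

\begin{lemma}\label{lem:tail}
For each ruler, there is a list of $O(\log(nB))\cdot n^{256}$ frames on its tail
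such that every admissible scale is fitted by one of them with energy
$O(\log n+D^2)$.
\end{lemma}

\begin{proof}
We may assume $m\ge K$. Let $\varphi$ be admissible, put $v_j=\varphi(t_j)$, and
let $\varepsilon=1/256$. Since $v_0\ge0$ and the increments are nonincreasing,
\begin{equation}\label{eq:slope}
\delta_{j+1}\le v_s/s\qquad\text{whenever }1\le s\le j<m.
\end{equation}
An index $j<m$ \emph{owns} the ranks in $[t_j,t_{j+1})$, and the index $m$ owns
$t_m$. Each index owns at most $B$ ranks.

\emph{Segments.} For every $q$ with $K\le2^q\le m$, cut the indices in
$[2^q,2^{q+1})$ into $256$ segments of length $\lambda=\varepsilon2^q$, and discard
the indices above $m$. The length $\lambda$ is a power of two, because $K\ge256$.
There are at most $256\log n$ segments.

Fix a segment with first index $s$. Let $x$ be the largest integer power of
$1+\varepsilon$ with $x\le v_s$. Then $v_s<(1+\varepsilon)x\le2x$. By
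\eqref{eq:slope},
\begin{equation}\label{eq:increments}
\delta_{j+1}\le\frac{2x}{2^q}=\frac{2\varepsilon x}{\lambda}
\qquad\text{for }s\le j<m.
\end{equation}
Set $c=x$ on all ranks owned by the indices of the segment. If $j$ owns $t$, then
\[
\varphi(t)-x=(v_s-x)+(v_j-v_s)+(\varphi(t)-v_j).
\]
We represent each of these three terms by functions whose absolute values sum to
at most $x/3$ at every rank. This will give \eqref{eq:frame}.

\emph{First term.} Use the constant function $x/3$. Its coefficient lies in
$[0,3\varepsilon]$.

\emph{Second term.} Consider $b$ with $1\le b<\lambda$ and $s+b\le m$, and write
$b-b^-=\lambda2^{-r}$ with $r\ge1$. Let $a_b$ equal $x2^{-r/4}/18$ on the ranks
owned by those $j$ for which $b$ is in the descent of $j-s$, and let it vanish
elsewhere. At each rank, at most one such function is nonzero for each $r$. Since
$\sum_{r\ge1}2^{-r/4}<6$, these functions sum to at most $x/3$. The coefficients
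\[
u_b=\frac{18\cdot2^{r/4}}{x}\,(v_{s+b}-v_{s+b^-})
\]
represent $v_j-v_s$ by telescoping. By \eqref{eq:increments},
\[
0\le u_b\le36\varepsilon\,2^{-3r/4}<\tfrac14.
\]
At most $2^r$ values of $b$ have a given $r$. The energy is therefore at most
$(36\varepsilon)^2\sum_{r\ge1}2^{-r/2}<1$.

\emph{Third term.} For each index $j$ of the segment, apply Lemma~\ref{lem:tree} to
the ranks that $j$ owns, with
\[
\eta=\varphi-v_j,\qquad\tau=x/3,\qquad\mu=2x/2^q.
\]
The bound $\eta\le\mu$ follows from \eqref{eq:increments}. The coefficients are at
most $6D/2^q\le6D/K<1/4$, and the energy is at most $36D^3/4^q$.

\emph{Total energy.} Join the frames of all the segments. The first two terms
contribute $O(1)$ per segment, and hence $O(\log n)$ in all. The third terms
contribute at most
\[
\sum_{q:\,2^q\ge K}2^q\cdot\frac{36D^3}{4^q}=\frac{72D^3}{K}\le D^2.
\]

\emph{Number of frames.} The frame is determined by the numbers $x$ of the
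segments. Since $1\le v_K\le nB$, there are $O(\log(nB))$ choices for the first of
them. If a segment starting at $s$ is followed by another, then \eqref{eq:slope}
and $\lambda\le\varepsilon s$ give
\[
v_s\le v_{s+\lambda}\le(1+\varepsilon)v_s.
\]
So the next number is either $x$ or $(1+\varepsilon)x$. This leaves at most
$2^{256\log n}$ choices for the remaining segments.
\end{proof}

Combining the heads and the tails gives the covering that we need.

\begin{theorem}\label{thm:cover}
There is $I=O(\log n+\log^3B)$ with the following property. Given the two rulers,
one can construct, without further comparisons, a list of at most $2^I$ frames on
$\{0,\dots,L\}$ such that every admissible scale is fitted by one of them with
energy at most $I$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rulers}, the two heads and the two tails cover all ranks. Assign
each rank to one of these four sets that contains it. Choose a frame for each set
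from the lists of Lemmas~\ref{lem:head} and~\ref{lem:tail}, restrict it to the
assigned ranks, and join the four results. The list sizes multiply and the
energies add. Finally, $D=O(\log B)$.
\end{proof}

\section{Submodular Minimization in $n^{O(1)}2^{O(\log^3B)}$ Comparisons}
\label{sec:algorithm}

The algorithm first inspects $\emptyset$ and then works in \emph{epochs}. Whenever
an inspection finds a new value, the current epoch ends at once and a new one
begins, with the ranks updated. An epoch proceeds as follows.

\begin{enumerate}
\item Build the two rulers and the list of frames from Theorem~\ref{thm:cover}.
Assign to each admissible scale a frame that fits it with energy at most $I$,
together with a coefficient vector.
\item Let $\mathcal H$ be the set of all pairs $(\varphi,R)$ with $\varphi$
admissible and $R\subseteq V$.
\item While $\mathcal H\ne\emptyset$, perform the following \emph{round}.
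  \begin{enumerate}
  \item Choose a frame that is assigned to the largest number of hypotheses in
  $\mathcal H$. Let $H$ be the set of these hypotheses.
  \item Sample the ordering $\pi(y)$ of Section~\ref{sec:chain} for this frame and
  $H$, and inspect its chain.
  \item Remove from $\mathcal H$ all hypotheses that $\pi(y)$ refutes.
  \end{enumerate}
\item Output a set of rank $0$ and stop.
\end{enumerate}

\begin{lemma}\label{lem:rounds}
Let $\rho=2^{-I}e^{-4I}/(M+1)^2$, where $M=(n+1)nB$. Conditioned on any earlier
history, an epoch has $O(nB/\rho)$ rounds in expectation.
\end{lemma}

\begin{proof}
Let $Z_r$ be the size of $\mathcal H$ after $r$ rounds, with $Z_r=0$ if the epoch
has ended by then. For the analysis, define $h$ on all subsets of $V$ by
\[
h(S)=\begin{cases}
t&\text{if } f(S)=f_t\text{ for some }t\in\{0,\dots,L\},\\
0&\text{otherwise.}
\end{cases}
\]
This function is fixed during the epoch. The algorithm does not need to know it,
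because the distribution of $\pi(y)$ depends only on the frame and on $H$.

Condition on the history up to round $r$, and suppose that $Z_r>0$. In the next
round we have $|H|\ge2^{-I}Z_r$. Let $Y$ be the number of $(\varphi,R)\in H$ with
$\ell^{\pi(y)}_{\varphi\circ h}(1,\one_R)\ge0$. Corollary~\ref{cor:fraction} gives
$\E Y\ge\rho Z_r$.

If the chain contains a new value, then $Z_{r+1}=0$. Otherwise $h$ is the actual
rank on the chain, so these $Y$ hypotheses are refuted. In both cases
$Z_{r+1}\le Z_r-Y$. Since $Z_0\le2^{nB+n}$, it follows that
\[
\Pr[Z_r\ge1]\le\E Z_r\le2^{nB+n}(1-\rho)^r.
\]
The expected number of rounds is therefore at most
$\sum_{r\ge0}\min\{1,2^{nB+n}e^{-\rho r}\}=O(nB/\rho)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f:2^V\to\Z$ be submodular with all marginals in $[-B,B]$. There is a
randomized algorithm that, given $n$, $B$ and a comparison oracle for $f$, stops
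with probability one and outputs a minimizer of $f$ whenever it stops. Its expected
number of comparisons is
\[
n^{O(1)}\,2^{O(\log^3B)},
\]
where the implied constants are absolute. In particular, this is $n^{O(1)}$ when
$\log B=O((\log n)^{1/3})$.
\end{theorem}

\begin{proof}
Suppose that some set $R$ has $f(R)<f_0$ during an epoch. If the epoch gets past
Step~1, then $\varphi^*$ is admissible by Lemma~\ref{lem:rulers}, so
$(\varphi^*,R)$ enters $\mathcal H$. By Lemma~\ref{lem:sound}, it is never removed.
The epoch thus cannot reach Step~4. Every output is therefore a minimizer.

The function $f$ takes at most $nB+1$ values, so there are at most $nB+1$ epochs.
Each epoch uses $O(n^2)$ inspections for its rulers and $n+1$ inspections per
round. Each inspection uses $O(\log(nB))$ comparisons. By Lemma~\ref{lem:rounds},
the expected total is
\[
O\Bigl(nB\,\bigl(n^2+n^2B/\rho\bigr)\log(nB)\Bigr)=(nB)^{O(1)}2^{O(I)}.
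\]
The theorem follows from $I=O(\log n+\log^3B)$.
\end{proof}

\appendix
\section{Deferred Proofs}

\begin{proof}[Proof of Lemma \ref{lem:edmonds}]
Add the elements of $R$ in the order $\pi$. By submodularity,
\[
G(R)-G(\emptyset)=\sum_{k:\,e_k\in R}\bigl(G(R\cap S_k)-G(R\cap S_{k-1})\bigr)
\ge\sum_{k:\,e_k\in R}\bigl(G(S_k)-G(S_{k-1})\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lovasz}]
Summation by parts gives
\[
\ell_G^\pi(w,z)=(w-z_{e_1})G(\emptyset)
+\sum_{k=1}^{n-1}(z_{e_k}-z_{e_{k+1}})G(S_k)+z_{e_n}G(V).
\]
Suppose that $\pi$ sorts $z$. For $0<k<n$, the coefficient of $G(S_k)$ is nonzero
only if $S_k$ is a superlevel set of $z$, and it is then the gap between two
consecutive distinct values of $z$. So the expression does not depend on how ties
are broken, and it is linear in $G$. The function $\widehat G$ is linear on each of
finitely many closed convex cones that cover the space, and hence it is Lipschitz.
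If $0\le z_e\le w$ for all $e$, then all the displayed coefficients are
nonnegative.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:derivative}]
The function $g=\widehat G\circ p$ is locally Lipschitz, so it is differentiable
almost everywhere. For each $\pi$, let $T_\pi$ be the set of $s$ for which $\pi$
sorts $z(s)$. On $T_\pi$, the function $g$ agrees with the differentiable function
$\ell_G^\pi\circ p$. Their derivatives therefore agree at every non-isolated point
of $T_\pi$ at which $g$ is differentiable. A subset of $\R$ has only countably many
isolated points, and there are finitely many orderings.
\end{proof}

\end{document}
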